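# Optimal convergence of Integral Fluctuation Theorem estimators for nonequilibrium Markov systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Checking the Integral Fluctuation Theorem (IFT) with a sample mean requires a number of trajectories that is exponential in their duration. We study an estimator that averages the exponential weights of recorded trajectories whenever they meet. It needs no model of the dynamics and is exactly unbiased, both for driven Markov chains and for driven diffusions on a ring. Under uniform regularity conditions, we prove that a number of trajectories linear in the duration suffices at every point of the moment generating function, and we find the limit law of the error. We also prove that no estimator does better in the local minimax sense, even by a constant factor. For a diffusion in a steady state with mean entropy production $\Sigma$, the optimal sample size for a logarithmic error of standard deviation $\sigma$ is asymptotically $2\Sigma/\sigma^2$, against roughly $e^{\Sigma}$ for the sample mean. Three examples illustrate the results.

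## I. Introduction

A system kept out of equilibrium favours some trajectories over their time reverses. The fluctuating entropy production $\mathbb S_n$ over a duration $n$ is the logarithm of the ratio between forward and backward path probabilities. Normalisation of the latter gives the Integral Fluctuation Theorem (IFT) [1, 2],

$$\mathbb E\big[e^{-\mathbb S_n}\big]=1. \tag{1}$$

Jarzynski's relation [3] involves the same average of the work. Both concern the value at $k=-1$ of a moment generating function

$$G_n(k)=\mathbb E\big[e^{k\mathbb S_n}\big]. \tag{2}$$

Rare trajectories dominate such averages, so the sample mean over $N$ realisations converges only when $N$ is exponential in $n$ [4, 5]. Coghi, Buffoni and Gherardini [6], building on [7, 8], located its convergence window for Markov chains by large deviation arguments. They enlarged the window by cutting trajectories into blocks that are treated as independent. They also asked whether rare-event methods can be adapted to experiments, where tilted transition matrices are not available.

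In simulations, cloning and particle methods [9] reach a sample size linear in $n$ [10], with a lognormal error [11]. They restart the system from selected states, as do weighted ensemble and stratification methods [12, 13], so they cannot be run on recorded data. Recorded paths can be reanalysed with a modified protocol [14] or a virtual escorting field [15], but this uses a model of the system.

Other methods exploit the Markov property directly. One can insert an estimated transition matrix into the tilted matrix of a homogeneous chain [16], or recombine pieces of paths [17]. Path weights have been replaced by their averages given the current state in policy evaluation [18] and, through learned approximations, in molecular dynamics [19]. Weights of coupled chains are averaged at meetings in [20]. Our estimator belongs to this family, and for finite chains it is a plug-in formula. To our knowledge, the new contributions are the three theorems below and the construction in continuous space, which is exact without bins or smoothing.

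In Section II we define the models and discuss the limits of the estimators in [6]. In Section III we state a finite-sample bound that needs no mixing, the limit law of the error, and a matching lower bound for all estimators. Section IV treats the two examples of [6] and a colloidal particle on a ring. Section V concludes, and the Appendices contain the proofs.

## II. Model and sampling limits

We regard $\mathbb S_t$ as a fixed function of the path, measured along with the state. The dynamics is unknown to the experimenter, so Eq. (1) is a claim to be checked. Throughout, $k$ is a fixed real number, $n$ is an integer, and $p_t$ is the law of the state $Z_t$. Constants $c,C>0$ do not depend on $t$, $n$ or $N$.

**Markov chains.** The process $Z_t$ lives on a finite set, with transition matrices $\Pi_t$ that may depend on time, and

$$\mathbb S_n=\sum_{t=0}^{n-1}s_t(Z_t,Z_{t+1}). \tag{3}$$

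The total entropy production corresponds to

$$s_t(x,y)=\ln\frac{p_t(x)\Pi_t(x,y)}{p_{t+1}(y)\Pi_t(y,x)}.$$

We call the chain *regular* if $|s_t|\le C$, $p_t\ge c$, and all entries of $\Pi_t\cdots\Pi_{t+m-1}$ are at least $c$, for some fixed $m$. Stationary, irreducible and aperiodic chains with finite entropy production are regular.

**Diffusions on a ring.** Here $Z_t=X_t \bmod 1$, with $dX_t=b(Z_t,t)\,dt+\sqrt2\,dB_t$, and

$$\mathbb S_t=A(X_t-X_0)+\int_0^t g(Z_\tau,\tau)\,d\tau+f(Z_t,t)-f(Z_0,0). \tag{4}$$

The density $p_0$ is smooth and positive. The functions $b,g,f$ and each of their derivatives are bounded uniformly in time. For a force $b=A-\partial_xU$, the choice $g=\partial_tU$ gives the work when $f=0$, and the total entropy production when $f=-U-\ln p_t$.

In both models, the paths that dominate (2) are typical for the tilted law $d\mathbb Q=e^{k\mathbb S_n}d\mathbb P/G_n$. We write $q_t$ for its marginals and set

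$$h_t(x)=\mathbb E\big[e^{k(\mathbb S_n-\mathbb S_t)}\mid Z_t=x\big],\qquad r_t=q_t/p_t. \tag{5}$$

The law $\mathbb Q$ is Markov. For a chain its transition probabilities are $Q_t(x,y)=\Pi_t(x,y)\ell_t(x,y)$, and we measure their distance from $\Pi_t$ by $\chi_t$:

$$\ell_t(x,y)=\frac{e^{ks_t(x,y)}h_{t+1}(y)}{h_t(x)},\qquad \chi_t(x)=\sum_y\Pi_t(x,y)\big(\ell_t(x,y)-1\big)^2. \tag{6}$$

For a diffusion its drift is $b+2u_t$, and we set

$$u_t=k(A+\partial_xf)+\partial_x\ln h_t,\qquad \chi_t=2u_t^2. \tag{7}$$

When $\ln(d\mathbb Q/d\mathbb P)$ concentrates under $\mathbb Q$, the sample mean needs about $\exp D(\mathbb Q\|\mathbb P)$ trajectories, where $D$ is the relative entropy [5]. For the IFT in a steady state this number is $\exp\mathbb E[\mathbb S_n]$.

The block method of [6] replaces $G_n$ by $G_\xi^{\,n/\xi}$, with $\xi$ the block length. This is exact for independent increments. It is also exact for the steady-state entropy production at $k=-1$, but only by virtue of the identity under test. In general every cut contributes a boundary factor, and these factors multiply. Section IV B shows that the resulting bias can persist for every $\xi\le n/2$.

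## III. Estimating IFT

Two Markov trajectories that occupy the same state at the same time have statistically identical futures. They can therefore share their weights without creating bias. We give each of $N$ independent trajectories a weight $w^i_t$, with $w_0^i=1$, and define the *spliced estimator*

$$\hat G=\frac1N\sum_{i=1}^Nw_n^i. \tag{8}$$

For a chain, let $N_t(x)$ be the number of trajectories at $x$ at time $t$. The weights evolve as

$$w_{t+1}^i=\frac1{N_{t+1}(Z^i_{t+1})}\sum_{j:\,Z^j_{t+1}=Z^i_{t+1}}w_t^j\,e^{ks_t(Z_t^j,Z_{t+1}^j)}. \tag{9}$$

This takes $O(nN)$ operations, as does the sample mean.

On the ring we take $N\ge3$. Each $\ln w^i_t$ changes by $k\,d\mathbb S^i_t$ along its own trajectory, and *when two trajectories meet, both weights are replaced by their mean*. Brownian paths that meet do so infinitely often, so we skip a meeting if the latest averaging of each of the two trajectories was with the other. This memory is erased at the ticks of a clock. The ticks are the multiples of $2^{-j_N}$, where the integer $j_N$ tends to infinity with $N$ at any rate. Appendix B shows that only finitely many averagings occur.

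We write $W=\hat G/G_n$. The first result holds at finite $n$ and $N$.

**Theorem 1.** *In both models $\mathbb E[\hat G]=G_n$. For any finite chain, regular or not, let*

$$V_n^+=\mathbb E\big[(r_0(Z_0)-1)^2\big]+\sum_{t<n}\ \sum_{x:\,p_t(x)>0}r_t(x)\chi_t(x).$$

*Then, for $0<\varepsilon\le1$,*

$$\mathbb E[W\ln W]\le\frac{V_n^+}N,\qquad \mathbb P\big(|W-1|\ge\varepsilon\big)\le\frac{3V_n^+}{N\varepsilon^2}. \tag{10}$$

*For a regular chain, $V_n^+\le Cn$ and*

$$\mathbb E\left|\frac1n\ln\hat G-\frac1n\ln G_n\right|\le C\left(\frac1N+\frac1{\sqrt{nN}}\right). \tag{11}$$

For the sample mean, the window of values of $k$ where the scaled cumulant generating function is well estimated shrinks to zero as $n\to\infty$ at fixed $N$ [6]. By (11), splicing reaches any given accuracy at any given $k$ with a sample size independent of $n$.

The exact cost is set by

$$V_n=\sum_{t<n}\mathbb E\big[r_t(Z_t)^2\chi_t(Z_t)\big], \tag{12}$$

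with $\int_0^n dt$ in place of the sum for a diffusion. For regular chains and for diffusions, $V_n\le Cn$.

**Theorem 2.** *Consider a regular chain or a diffusion on the ring. Let $n,N\to\infty$ with $n/N$ bounded and $V_n/N\to\sigma^2$. Then $\ln W$ converges in law to a normal variable with mean $-\sigma^2/2$ and variance $\sigma^2$.*

This gives an error bar that uses only the data. Split the sample into $L$ equal groups. The logarithms of the group estimates are independent and asymptotically normal with variance $L\sigma^2$. Their sample variance divided by $L$ therefore estimates $\sigma^2$, with limiting relative error of order $L^{-1/2}$.

To show that $V_n$ cannot be reduced, we keep $p_0$ and the observable fixed and perturb the dynamics by an amount of order $1/N$:

$$\Pi_t^\theta(x,y)=\Pi_t(x,y)\Big[1+\frac\theta N r_t(x)\big(\ell_t(x,y)-1\big)\Big]\qquad\text{or}\qquad b^\theta=b+\frac{2\theta}Nr_tu_t. \tag{13}$$

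Let $\mathbb P^\theta$ and $G_n^\theta$ be the resulting law and generating function, and let $\Phi$ be the standard normal distribution function.

**Theorem 3.** *Assume the setting of Theorem 2 with $\sigma>0$. For all $\varepsilon,\zeta>0$ there is a finite set $\Theta\subset\mathbb R$ such that every sequence of estimators $\hat\psi$, computed from the $N$ complete trajectories, satisfies*

$$\liminf\ \max_{\theta\in\Theta}\ \mathbb P^\theta\big(|\hat\psi-\ln G_n^\theta|>\varepsilon\big)\ge2\Phi(-\varepsilon/\sigma)-\zeta. \tag{14}$$

*For $\hat\psi=\ln\hat G+\sigma^2/2$, this probability tends to $2\Phi(-\varepsilon/\sigma)$ for every fixed $\theta$.*

The shift $\sigma^2/2$ can be estimated from groups as above, and it is of second order when $\sigma$ is small. Thus $N\simeq V_n/\sigma^2$ trajectories are necessary and sufficient for a logarithmic error of standard deviation $\sigma$.

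For the IFT in a steady state $\pi$, the law $\mathbb Q$ is the time-reversed process, so $h_t=r_t=1$. For a chain, let $F_{xy}=\pi(x)\Pi(x,y)$, so that $s(x,y)=\ln(F_{xy}/F_{yx})$. Summing over allowed transitions,

$$V_n=n\sum_{x,y}\frac{(F_{xy}-F_{yx})^2}{F_{xy}}=2n\sum_{x<y}(F_{xy}-F_{yx})\sinh s(x,y)\ \ge\ 2\,\mathbb E[\mathbb S_n]. \tag{15}$$

The inequality follows from $|\sinh s|\ge|s|$. The chains (13) are then homogeneous with stationary law $\pi$. The lower bound therefore also binds an experimenter who knows that the process is stationary and knows $\pi$.

## IV. Examples

The numbers in this Section are evaluations of the formulas above. No simulations are involved.

### A. Biased coin

Each toss adds $\ln[p/(1-p)]$ to $\mathbb S_n$ with probability $p$, and subtracts it otherwise. This is the entropy production of a biased walk on three sites. Let $\Psi(k)=\ln G_1(k)$. Since $h_t$ does not depend on the site and $r_t=1$,

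$$V_n=n\big(e^{\Psi(2k)-2\Psi(k)}-1\big),\qquad V_n\big|_{k=-1}=n\,\frac{(1-2p)^2}{p(1-p)}. \tag{16}$$

Take $p=1/4$, $k=-1$ and $N=10^5$. The threshold $N=\exp\mathbb E[\mathbb S_n]$ of the sample mean is reached at $n\approx21$, whereas $\sqrt{V_n/N}=0.1$ at $n=750$. Pooling all tosses into blocks of length one gives the same limiting variance as splicing. Theorem 3 thus shows that the block method of [6] is optimal for independent tosses.

### B. Three-state Markov chain

The chain simulated in [6] has

$$\Pi=\begin{pmatrix}0&0.5&0.5\\0.6&0&0.4\\0.2&0.8&0\end{pmatrix},\qquad \pi=\frac{(34,45,35)}{114}.$$

In units of $1/114$, the pairs of opposite fluxes are $(17,27)$, $(18,28)$ and $(7,17)$. At $k=-1$ this gives

$$\mathbb E[\mathbb S_n]=\tfrac{10}{114}\,n\ln6\approx0.157\,n,\qquad V_n\approx0.341\,n,\qquad V_n^+\approx1.06\,n.$$

With $N=10^5$, the sample mean reaches its threshold at $n\approx73$, whereas $\sqrt{V_n/N}=0.1$ at $n\approx2900$.

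This chain also displays the bias of blocks. At $k=-1/2$ we have $G_\xi=\langle\sqrt\pi,H^\xi\sqrt\pi\rangle$, where $H_{xy}=\sqrt{\Pi(x,y)\Pi(y,x)}$ is symmetric and primitive. The unit vector $\sqrt\pi$ is not an eigenvector of $H$, because the first two entries of $H\sqrt\pi/\sqrt\pi$ are approximately $0.951$ and $0.975$.

Let $\lambda_1$ be the largest eigenvalue of $H$. By the spectral theorem, $a_\xi=G_\xi/\lambda_1^\xi$ lies in $(0,1)$ and tends to a limit $a_\infty\in(0,1)$. For any block lengths $\xi\le n/2$,

$$\limsup_{n\to\infty}\frac{G_\xi^{\,n/\xi}}{G_n}=\limsup_{n\to\infty}\frac{a_\xi^{\,n/\xi}}{a_n}\le a_\infty<1.$$

For fixed $\xi$ the ratio vanishes exponentially. The block method therefore misses $G_n(-1/2)$ even with unlimited data, while Theorems 1–3 apply unchanged.

### C. Colloidal particle on a ring

Consider the steady state of the force $b=A-U'$, a system studied experimentally in [21]. Let $p$ be its density and $J=bp-p'$ its constant current. At $k=-1$, Eq. (7) gives $u=-J/p$. The entropy production rate is $\int_0^1(J^2/p)\,dx$, so

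$$V_n=2\,\mathbb E[\mathbb S_n]. \tag{17}$$

The optimal sample size is therefore $2\,\mathbb E[\mathbb S_n]/\sigma^2$, whatever the potential and the driving force. For a long run that produces $100\,k_B$ of entropy, this asymptotic formula gives $N=2\times10^4$ at $\sigma=0.1$. The sample mean needs roughly $e^{100}$ trajectories.

Appendix B also proves a bound valid for all $n$, all $N\ge3$ and $0<\varepsilon\le1$:

$$\mathbb P\big(|\hat G-1|\ge\varepsilon\big)\le\frac{3e^{|A|}\,\mathbb E[\mathbb S_n]}{N\varepsilon^2}. \tag{18}$$

## V. Conclusions

For the Markov systems considered here, the exponential cost of checking the IFT comes from the choice of estimator. Averaging weights at meetings reduces it to the linear cost $V_n/\sigma^2$, with no bias and no intervention in the experiment, and this constant is optimal. The method covers time-dependent driving, all values of $k$, and observables such as work and heat.

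The results require the full Markov state to be observed, and on the ring to be observed continuously. The limit theorems keep the system fixed as $n$ grows, and the lower bound can be evaded if enough of the dynamics is known in advance. In two or more dimensions, independent diffusions do not meet at equal times, so the construction does not extend directly. Finding the optimal cost there, and the effect of a finite frame rate, are natural next steps.

## Appendix A: Derivation of Theorems 1 and 2 for chains

In both models, let $\mathcal F_t$ be the history of all trajectories up to time $t$, and define

$$W_t=\frac1{NG_n}\sum_iw_t^ih_t(Z_t^i),\qquad \eta_t^i=\frac{w_t^ih_t(Z_t^i)}{NG_nW_t}. \tag{A1}$$

Then $W_n=W$, $W_0=N^{-1}\sum_ir_0(Z_0^i)$ and $\sum_i\eta_t^i=1$.

### 1. Finite-sample bounds

Averaging weights within a state does not change the sum defining $W_t$. Writing $\ell^i_t=\ell_t(Z^i_t,Z^i_{t+1})$, we obtain

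$$W_{t+1}=W_t(1+D_t),\qquad D_t=\sum_i\eta_t^i(\ell_t^i-1).$$

Given $\mathcal F_t$, the $\ell^i_t$ are independent with mean one. Hence $W_t$ is a martingale and $\mathbb E[W]=1$.

Let $\eta_t(x)\le1$ be the sum of $\eta^i_t$ over the trajectories at $x$. These trajectories have equal weights, so, summing over occupied states,

$$\mathbb E[D_t^2\mid\mathcal F_t]=\sum_x\frac{\eta_t(x)^2\chi_t(x)}{N_t(x)}. \tag{A2}$$

Let $C_\tau(x,y)$ count the transitions $x\to y$ at step $\tau$. Given the counts for $\tau<t$, all compatible labelled samples are equally likely. Their number is

$$N!\,\prod_{0<\tau<t}\prod_xN_\tau(x)!\Big/\prod_{\tau<t}\prod_{x,y}C_\tau(x,y)!\,.$$

Removing one trajectory from this count shows that trajectory 1 equals $(z_0,\dots,z_t)$ with conditional probability

$$\frac1N\prod_{\tau<t}C_\tau(z_\tau,z_{\tau+1})\Big/\prod_{0<\tau<t}N_\tau(z_\tau).$$

Iterating (9), we see that $w^1_t$ is the conditional mean of $e^{k\mathbb S^1_t}$ given the counts and $Z^1_t$. The other $N-1$ trajectories are independent of the first. With the convention $0/0=0$, it follows that

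$$\mathbb E\Big[\frac{W_t\eta_t(x)}{N_t(x)}\Big]=\frac{h_t(x)}{G_n}\,\mathbb E\Big[\frac{e^{k\mathbb S_t^1}\mathbf 1\{Z_t^1=x\}}{N_t(x)}\Big]=q_t(x)\,\mathbb E\Big[\frac1{1+\mathrm{Bin}(N-1,p_t(x))}\Big]\le\frac{r_t(x)}N. \tag{A3}$$

Now use $y\ln y\le(y-1)+(y-1)^2$, then (A2) with $\eta_t(x)^2\le\eta_t(x)$, and then (A3):

$$\mathbb E[W_{t+1}\ln W_{t+1}]-\mathbb E[W_t\ln W_t]\le\mathbb E[W_tD_t^2]\le\frac1N\sum_xr_t(x)\chi_t(x).$$

Likewise $\mathbb E[W_0\ln W_0]\le\mathbb E[(r_0-1)^2]/N$. Summing gives the first bound in (10). The second follows from Markov's inequality, since $y\ln y-y+1$ is nonnegative and is at least $\varepsilon^2/3$ when $|y-1|\ge\varepsilon$.

Suppose now that the chain is regular. Conditioning on the next $m$ steps, or using $|s_t|\le C$ if fewer remain, bounds $h_t(x)/h_t(x')$. Hence $\ell_t$ and $r_0$ lie between positive constants, and the $m$-step transition probabilities of $\mathbb Q$ are bounded below. Also $r_t\le1/p_t\le C$, so $V_n^+\le Cn$.

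The inequality $1/N_t(x)\le2/(1+N_t(x))$ in (A2) gives $\mathbb E[D_t^2]\le C/N$. Since $1+D_t\ge c$, we have $|\ln(1+D_t)-D_t|\le CD_t^2$. The same two bounds hold for $W_0-1$. The $D_t$ are orthogonal, so $\mathbb E|\ln W|\le C(\sqrt{n/N}+n/N)$, which is (11).

### 2. Limit law

We first show that

$$\max_{t\le n}\max_i\big|N\eta_t^i-r_t(Z_t^i)\big|\to0\quad\text{in probability.} \tag{A4}$$

Apply Hoeffding's inequality and a union bound over the $O(N)$ times. Uniformly in $t$ and in probability, $N_t(x)/N=p_t(x)+o(1)$ and $C_t(x,y)/N_t(x)=\Pi_t(x,y)+o(1)$. By (9),

$$\eta_{t+1}(y)\propto\sum_x\eta_t(x)\frac{C_t(x,y)}{N_t(x)}\ell_t(x,y).$$

Thus $\eta_{t+1}=\eta_tQ_t+o(1)$ and $\eta_0=q_0+o(1)$, while $q_{t+1}=q_tQ_t$. Every $m$ steps, $\mathbb Q$ contracts total variation by a fixed factor smaller than one. The errors therefore sum geometrically, and $\max_t\|\eta_t-q_t\|_1\to0$. Dividing by $N_t(x)/N$ proves (A4).

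Define

$$M=\frac1N\sum_i\sum_{t<n}r_t(Z_t^i)(\ell_t^i-1). \tag{A5}$$

This is a sum of $N$ independent centred terms. Each has variance $V_n/N^2$ and, by Burkholder's inequality, fourth moment $O(n^2/N^4)$. Lyapunov's theorem shows that $M$ converges in law to $\mathcal N(0,\sigma^2)$.

By (A4), the martingale $\sum_tD_t-M$ has predictable quadratic variation tending to zero in probability, so it tends to zero in probability. Also, by (A4) and Chebyshev's inequality,

$$\sum_t\mathbb E[D_t^2\mid\mathcal F_t]=\frac1{N^2}\sum_{i,t}(r_t^2\chi_t)(Z_t^i)+o_{\mathbb P}(1)\to\sigma^2.$$

Stop the process when $\max_iN\eta_t^i$ first exceeds $1+\sup r$, an event of vanishing probability. Before that time, the conditional third and fourth absolute moments of $D_t$ are $O(N^{-3/2})$ and $O(N^{-2})$. Therefore $\sum_t|D_t|^3\to0$ and $\sum_tD_t^2\to\sigma^2$ in probability. Expanding $\ln(1+D_t)$ and using $W_0\to1$ gives

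$$\ln W=M-\sigma^2/2+o_{\mathbb P}(1). \tag{A6}$$

This proves Theorem 2 for chains.

## Appendix B: Derivation of Theorems 1 and 2 on the ring

The main task is to show that pairwise meetings equalise the weights locally, so that (A4) still holds. We use the ordering of points in one dimension.

Write

$$\nu_t(\phi)=\frac1N\sum_iw_t^i\phi(Z_t^i),\qquad \rho_t(x)=\mathbb E[e^{k\mathbb S_t}\mid Z_t=x],$$

$$T_{t,t'}\phi(x)=\mathbb E\big[e^{k(\mathbb S_{t'}-\mathbb S_t)}\phi(Z_{t'})\mid Z_t=x\big].$$

Note that $r_t=\rho_th_t/G_n$.

We use two standard facts on uniformly parabolic equations with smooth bounded coefficients [22], both uniform in the starting time. First, for fixed $\delta>0$, the density $p_{t,\delta}(x,y)$ of $X_{t+\delta}$ given $X_t=x$ has two-sided Gaussian bounds and bounded first derivatives. Second, over bounded time intervals, the forward and backward equations preserve bounds on derivatives, and after a fixed positive time they turn bounded data into functions with bounded derivatives.

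In particular, the kernel of $T_{t,t+1}$ on the ring lies between positive constants. It follows that $p_t$, $\rho_t/G_t$, $h_t/\int h_t$ and $r_t$ lie between positive constants and have bounded derivatives, and that $u_t$ is bounded. Moreover, $T_{t-L,t}\phi/T_{t-L,t}1$ is a conditional mean of $\phi$ for a Markov process whose unit-time transition densities are bounded below. By Doeblin's argument, for some $\vartheta<1$,

$$\operatorname{osc}\big(T_{t-L,t}\phi/T_{t-L,t}1\big)\le2\vartheta^L\|\phi\|_\infty. \tag{B1}$$

Fix $\delta=2^{-j}$ and call its multiples in $[0,n]$ *grid times*. For large $N$ they are ticks of the clock. We call an error *negligible*, and write $o(1)$, if its maximum over grid times tends to zero in probability. There are $O(N)$ grid times, so an error with fourth moment $O(N^{-2})$ is negligible.

### 1. Construction and unbiasedness

Planar Brownian motion misses points. By Girsanov's theorem, almost surely no two distinct pairs of trajectories meet at the same time, and in particular there are no triple meetings.

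Suppose averagings accumulated between two ticks. Then some pair would be averaged infinitely often. Between any two of those averagings, one member of the pair meets a third trajectory. Continuity would force a triple meeting at the accumulation time. The averagings thus form a finite sequence of stopping times.

For $\alpha\ge1$, an averaging does not increase $\sum_i(w^i)^\alpha$. Between averagings, the Itô drift of this sum is at most $C_\alpha$ times the sum. Gronwall's inequality gives

$$\mathbb E\Big[\sum_i(w^i_{t'})^\alpha\,\Big|\,\mathcal F_t\Big]\le e^{C_\alpha(t'-t)}\sum_i(w_t^i)^\alpha. \tag{B2}$$

For smooth $\phi$, the process $\tau\mapsto\nu_\tau(T_{\tau,t'}\phi)$ does not jump at averagings. Between them it has no drift, by the backward equation. On a bounded time interval its quadratic variation is at most $CN^{-2}\int\sum_i(w^i_\tau)^2d\tau$, so by (B2) it is a martingale. Taking $\phi=1$ and $t'=n$ proves $\mathbb E[\hat G]=G_n$.

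If the weights at time $t$ are at most $R$ and $t'-t\le L$, the Burkholder–Davis–Gundy inequality and (B2) also give

$$\mathbb E\big[|\nu_{t'}(\phi)-\nu_t(T_{t,t'}\phi)|^4\mid\mathcal F_t\big]\le C_{R,L,\phi}\,N^{-2}. \tag{B3}$$

### 2. The averaging kernel

Fix a grid time $t$. Lift the trajectories periodically to $\mathbb R$. Let $(x_l)_{l\in\mathbb Z}$ and $(y_j)_{j\in\mathbb Z}$ be the ordered positions at times $t$ and $t+\delta$. Attach arbitrary numbers to the lifted trajectories at time $t$, and apply only the averagings, to all periodic copies of each meeting pair. The output at $y_j$ is a finite convex combination of the inputs, with coefficients $K(j,l)$.

At a skipped meeting, the two lifted trajectories already carry equal numbers. Indeed, they were last averaged with each other, after time $t$. They cannot meet through a different pair of lifts without one of them first meeting a third trajectory, because $N\ge3$. Hence the list of numbers in spatial order changes only by averaging *adjacent* entries.

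Adjacent averaging preserves monotone sequences, and it preserves unimodal sequences. A row of $K$ is obtained by applying the same symmetric operations, in reverse order, to a unit vector. Therefore $K$ preserves monotonicity, and each row of $K$ is unimodal.

Extend $p_t$ periodically, and put $\kappa(x,y)=p_{t,\delta}(x,y)/p_{t+\delta}(y)$.

**Lemma.** *For each $a\in\mathbb R$, the following quantity is negligible:*

$$\max_j\sum_le^{a(y_j-x_l)}\Big|K(j,l)-\frac{\kappa(x_l,y_j)}N\Big|. \tag{B4}$$

*Proof.* For $\lambda\in\mathbb R$ define

$$\omega_\lambda(j)=\sum_lK(j,l)e^{\lambda(y_j-x_l)},\qquad \bar\omega_\lambda(y)=\int_{\mathbb R}p_t(x)\kappa(x,y)e^{\lambda(y-x)}dx.$$

The $\omega_\lambda(j)$ are the spliced weights for the exponent $\lambda(X_{t+\delta}-X_t)$, started from 1. The function $\bar\omega_\lambda(y)$ is the conditional mean of the corresponding exponential given $Z_{t+\delta}=y$. These functions are bounded and equicontinuous, uniformly in $t$.

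Take a smooth bump $\phi\ge0$ on the ring. Apply (B3) to this exponent, and apply the fourth-moment bound for independent samples at times $t$ and $t+\delta$. With sums over one period,

$$\frac{\sum_j\omega_\lambda(j)\phi(y_j)}{\sum_j\phi(y_j)}=\frac{\int\bar\omega_\lambda\phi\,p_{t+\delta}}{\int\phi\,p_{t+\delta}}+o(1).$$

Divide the ring into arcs of length $\beta$ and place a bump in each. Every $y_j$ has a bump on each side within distance $2\beta$. The sequence $e^{-\lambda y_j}\omega_\lambda(j)$ is monotone, so $\omega_\lambda(j)$ lies between the two bump averages, up to factors $e^{\pm2|\lambda|\beta}$. Letting $\beta\to0$ after $N\to\infty$ gives

$$\max_j|\omega_\lambda(j)-\bar\omega_\lambda(y_j)|=o(1). \tag{B5}$$

Realise all sample sizes on one probability space. Any subsequence has a further subsequence along which, almost surely and uniformly over grid times, (B5) holds for all rational $\lambda$ and the empirical distribution function of the $Z^i_t$ approaches that of $p_t$ uniformly. The second statement uses the Dvoretzky–Kiefer–Wolfowitz inequality. It suffices to prove that (B4) tends to zero on such a realisation.

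Choose any grid times $t=t_N$ and indices $j=j(N)$, and shift the origin to $y_j$. By the Arzelà–Ascoli theorem we may assume that $p_t\to p_*$ and $\kappa(\cdot,0)\to\kappa_*$ locally uniformly. By (B5) and convexity in $\lambda$, the Laplace transforms of the probability measures $\sum_lK(j,l)\delta_{x_l}$ converge everywhere to that of $\kappa_*p_*\,dx$. These measures therefore converge weakly. For each bounded interval $I$, the average of $NK(j,l)$ over $x_l\in I$ then tends to $\int_I\kappa_*p_*/\int_Ip_*$.

By unimodality, $NK(j,l)$ is at least the smaller of its averages over an interval to the left of $x_l$ and an interval to the right. Taking short intervals shows that $(\kappa(x_l,0)-NK(j,l))_+\to0$ uniformly for bounded $x_l$. There are $N$ points per unit length and $\kappa$ has Gaussian tails, so

$$\sum_le^{-ax_l}\big(\kappa(x_l,0)/N-K(j,l)\big)_+\to0.$$

Finally, $\sum_le^{-ax_l}K(j,l)$ and $N^{-1}\sum_le^{-ax_l}\kappa(x_l,0)$ both tend to $\int e^{-ax}\kappa_*p_*\,dx$. The sum of the negative parts thus vanishes too. ∎

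### 3. Local equalisation of the weights

On the lifted trajectories, the quantity $w_\tau e^{-k(AX_\tau+f(Z_\tau,\tau))}$ is averaged at each averaging and otherwise changes at relative rate $kg$. Up to a factor between $e^{-\gamma\delta}$ and $e^{\gamma\delta}$, with $\gamma=|k|\,\|g\|_\infty$, it therefore evolves by $K$. Define

$$\mathcal H(x,y)=\sum_{x'\in x+\mathbb Z}\kappa(x',y)\,e^{k[A(y-x')+f(y,t+\delta)-f(x,t)]}.$$

These functions are equicontinuous and lie between positive constants $c_\delta$ and $C_\delta$. The Lemma with $a=kA$ gives, uniformly in $j$,

$$w^j_{t+\delta}=e^{O(\delta)}\Big[\nu_t\big(\mathcal H(\cdot,Z^j_{t+\delta})\big)+o(1)\max_iw_t^i\Big]. \tag{B6}$$

The Markov property gives the deterministic counterpart

$$\rho_{t+\delta}(y)=e^{O(\delta)}\int_0^1\rho_t(x)p_t(x)\mathcal H(x,y)\,dx. \tag{B7}$$

Both $O(\delta)$ terms have modulus at most $\gamma\delta$.

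Put $R=e^{2\gamma\delta}(1+2C_\delta/c_\delta)$. With probability tending to one, every $o(1)$ in (B6) has modulus at most $c_\delta/(2R)$. On that event, if $\max_iw^i_t\le R\nu_t(1)$, the bracket in (B6) lies between $\frac12c_\delta\nu_t(1)$ and $(C_\delta+\frac12c_\delta)\nu_t(1)$. Any two weights at time $t+\delta$ then have ratio at most $R$. By induction from $w^i_0=1$,

$$\max_iw_t^i\le R\,\nu_t(1)\quad\text{at all grid times.} \tag{B8}$$

Next fix a smooth $\phi$ and an integer $L$, and let $t_0=\max(t-L,0)$. Divide the weights by $\nu_{t_0}(1)$ and apply (B3) on the $\mathcal F_{t_0}$-event that (B8) holds at $t_0$. Since $T_{t_0,t}1$ is bounded below,

$$\frac{\nu_t(\phi)}{\nu_t(1)}=\frac{\nu_{t_0}(T_{t_0,t}\phi)}{\nu_{t_0}(T_{t_0,t}1)}+o(1).$$

Replacing $\nu_{t_0}$ by $\rho_{t_0}p_{t_0}\,dx$ turns the ratio on the right into $\int\phi\rho_tp_t/G_t$. If $t\ge L$, the replacement costs at most $2\vartheta^L\|\phi\|_\infty$, by (B1). If $t<L$, it costs $o(1)$, by the law of large numbers at time zero. Letting $L\to\infty$ yields

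$$\frac{\nu_t(\phi)}{\nu_t(1)}=\frac1{G_t}\int\phi\,\rho_tp_t+o(1). \tag{B9}$$

By approximation with finitely many smooth functions, (B9) holds uniformly over the family $\mathcal H(\cdot,y)$. Combining (B6)–(B9),

$$\frac{w^j_{t+\delta}}{\rho_{t+\delta}(Z^j_{t+\delta})}=\frac{\nu_t(1)}{G_t}\big[1+O(\delta)+o(1)\big]$$

uniformly in $j$. The prefactor cancels in $\eta^j_{t+\delta}$, and $N^{-1}\sum_ir_t(Z^i_t)=1+o(1)$. Hence $N\eta_t^i=r_t(Z^i_t)+O(\delta)+o(1)$ at all grid times, with a constant in $O(\delta)$ that does not depend on $\delta$. A dyadic grid is contained in every finer one, so (A4) holds on each fixed dyadic grid.

### 4. Limit law

For a grid time $t$ and $\tau\in[t,t+\delta]$, define

$$z^i_\tau=\frac{w^i_\tau h_\tau(Z^i_\tau)}{G_nW_t},\qquad \bar z_\tau=\frac1N\sum_iz^i_\tau,\qquad \Delta_\tau=\frac1N\sum_i\big(z^i_\tau-r_\tau(Z^i_\tau)\big)^2.$$

Then $N\eta^i_\tau=z^i_\tau/\bar z_\tau$ and $\bar z_t=1$. Between averagings $dz^i=\sqrt2\,z^iu_\tau(Z^i_\tau)\,dB^i$, so the $z^i$ obey (B2).

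An averaging does not increase $\Delta$, because the two trajectories share the value of $r$. Between averagings, the Itô drift of $\Delta$ is at most $C(1+N^{-1}\sum_i(z^i)^2)$. On the event $\max_i|z^i_t-r_t(Z_t^i)|\le\sqrt\delta$, we therefore have $\mathbb E[\Delta_\tau\mid\mathcal F_t]\le C\delta$, with $C$ independent of $\delta$. On the same event, $\sup_\tau|\bar z_\tau-1|$ has conditional fourth moment $O(N^{-2})$, as in (B3).

By the previous subsection, these events hold at all grid times with probability tending to one. Markov's inequality, followed by $\delta\to0$, gives

$$\frac1{nN}\sum_i\int_0^n\big(N\eta^i_\tau-r_\tau(Z^i_\tau)\big)^2d\tau\to0\quad\text{in probability.} \tag{B10}$$

Define

$$\tilde M=\sqrt2\sum_i\int_0^n\eta^i_\tau u_\tau(Z^i_\tau)\,dB^i_\tau,\qquad M=\frac{\sqrt2}N\sum_i\int_0^n(r_\tau u_\tau)(Z^i_\tau)\,dB^i_\tau. \tag{B11}$$

Itô's formula gives $\ln W=\ln W_0+\tilde M-\frac12\langle\tilde M\rangle$. The quadratic variation $\langle M\rangle$ has mean $V_n/N$ and variance $O(n^2/N^3)$, so it tends to $\sigma^2$. By the martingale central limit theorem, $M$ converges in law to $\mathcal N(0,\sigma^2)$. By (B10) and $n=O(N)$, we have $\langle\tilde M-M\rangle\to0$ in probability. Thus (A6) holds, and Theorem 2 follows.

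### 5. The bound (18)

In the steady state $g=0$ and $\mathbb S_t=\varphi(X_t)-\varphi(X_0)$, where $\varphi'=J/p$ and $\varphi(x+1)=\varphi(x)+A$. By reflection we may take $A\ge0$, so that $\varphi$ is nondecreasing. Let $K$ be the averaging kernel of $[0,t]$. The weight at $y_j$ is exactly $e^{-\varphi(y_j)}v_j$, where $v_j=\sum_lK(j,l)e^{\varphi(x_l)}$.

The sequence $v_j$ is nondecreasing and $v_{j+N}=e^Av_j$. Moving forward by at most one period multiplies $v_j$ by a factor in $[1,e^A]$, and multiplies $e^{-\varphi(y_j)}$ by a factor in $[e^{-A},1]$. Any two weights thus have ratio at most $e^A$. Since $h_t=1$, this gives $\eta^i_t\le e^A/N$.

We also have $W_0=1$ and $\mathbb E[\nu_t(\phi)]=\int\phi\,p$. Itô's formula yields

$$\mathbb E[W\ln W]=\int_0^n\mathbb E\Big[W_t\sum_i(\eta_t^i)^2u(Z^i_t)^2\Big]dt\le\frac{e^A}N\int_0^n\mathbb E[\nu_t(u^2)]\,dt=\frac{e^A\,\mathbb E[\mathbb S_n]}N.$$

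Equation (18) follows from Markov's inequality, as in Appendix A.

## Appendix C: Derivation of Theorem 3

We follow Le Cam's method [23]. Let $\Lambda^\theta$ be the likelihood ratio of the whole sample under (13), relative to $\mathbb P$. For chains, a Taylor expansion gives

$$\ln\Lambda^\theta=\theta M-\frac{\theta^2}{2N^2}\sum_{i,t}r_t(Z^i_t)^2(\ell^i_t-1)^2+O(n/N^2).$$

The double sum divided by $N^2$ has mean $V_n/N$ and variance $O(n^2/N^3)$. For diffusions, Girsanov's theorem gives $\ln\Lambda^\theta=\theta M-\theta^2\langle M\rangle/2$. In both cases,

$$\ln\Lambda^\theta=\theta M-\theta^2\sigma^2/2+o_{\mathbb P}(1). \tag{C1}$$

By Le Cam's first and third lemmas, the laws of the sample are mutually contiguous, and under $\mathbb P^\theta$ the variable $M$ converges in law to $\mathcal N(\theta\sigma^2,\sigma^2)$.

We next compute the change in the quantity being estimated. For a single trajectory, $G_n^\theta/G_n=\mathbb E_{\mathbb Q}[d\mathbb P^\theta/d\mathbb P]$. For chains,

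$$\ln\frac{d\mathbb P^\theta}{d\mathbb P}=\frac\theta N\sum_tr_t(\ell_t-1)+O(n/N^2).$$

For diffusions, with $B^{\mathbb Q}$ a Brownian motion under $\mathbb Q$,

$$\ln\frac{d\mathbb P^\theta}{d\mathbb P}=\frac\theta N\int_0^nr_t\chi_t\,dt+\frac{\sqrt2\,\theta}N\int_0^nr_tu_t\,dB_t^{\mathbb Q}+O(n/N^2).$$

In each formula the first term is bounded and has $\mathbb Q$-mean $\theta V_n/N$. Its variance is $O(n/N^2)$, because Doeblin's condition makes correlations under $\mathbb Q$ decay geometrically. The stochastic integral has quadratic variation $O(n/N^2)$, so its exponential tends to 1 in $L^2(\mathbb Q)$. Therefore

$$\ln G_n^\theta-\ln G_n\to\theta\sigma^2. \tag{C2}$$

By contiguity, (A6) also holds under $\mathbb P^\theta$. Together with (C2), it shows that $\ln\hat G+\sigma^2/2-\ln G^\theta_n$ converges in law to $\mathcal N(0,\sigma^2)$ under $\mathbb P^\theta$. This is the last claim of the theorem.

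For the lower bound, choose $\varepsilon'>\varepsilon$ and an integer $L$. Let $\Theta$ consist of $\theta_j=2j\varepsilon'/\sigma^2$ for $0\le j\le L$, and put $\psi_j=\ln G_n^{\theta_j}$. By (C2), $\psi_j+\varepsilon<\psi_{j+1}-\varepsilon$ for large $N$.

By (C1), the log-likelihood ratio of $\theta_{j+1}$ to $\theta_j$ converges under $\mathbb P^{\theta_j}$ to $\mathcal N(-d^2/2,d^2)$, with $d=2\varepsilon'/\sigma$. By the Neyman–Pearson lemma, the two error probabilities of any test between them sum to at least $2\Phi(-d/2)-o(1)$. Applying this to the test $\hat\psi>\psi_j+\varepsilon$ gives

$$\mathbb P^{\theta_j}(\hat\psi>\psi_j+\varepsilon)+\mathbb P^{\theta_{j+1}}(\hat\psi<\psi_{j+1}-\varepsilon)\ge2\Phi(-\varepsilon'/\sigma)-o(1).$$

Summing over $0\le j<L$ counts each one-sided error at most once, so

$$\liminf\ \max_j\ \mathbb P^{\theta_j}\big(|\hat\psi-\psi_j|>\varepsilon\big)\ge\frac{L}{L+1}\,2\Phi(-\varepsilon'/\sigma).$$

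Taking $L$ large and $\varepsilon'$ close to $\varepsilon$ proves (14). ∎
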